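\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[The lower central series of 3-manifold groups]{The lower central series of closed hyperbolic 3-manifold groups and the Hilbert series of graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lower central series of a closed hyperbolic 3-manifold group can encode the Hilbert series of any finitely presented graded ring generated in degree one. Consequently, the ranks of the lower central quotients need not obey a rational formula, and their growth rate can be transcendental. No algorithm decides whether two closed hyperbolic 3-manifolds have the same ranks. We also obtain one manifold whose lower central quotients contain elements of every prime order.
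\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main result}

\subsection{Background}

The nilpotent quotients of the fundamental group of a 3-manifold are invariant under homology cobordism \cite{Stallings}, and they underlie the Milnor invariants and the Johnson homomorphisms. Their most basic numerical invariants are the ranks $\phi_1,\phi_2,\dots$ of the successive quotients of the lower central series. A closed expression for the product $\prod_{k\geq1}(1-t^k)^{\phi_k}$ is called an LCS formula.

Hain \cite{Hain}, Labute \cite{Labute} and Anick \cite{Anick87} obtained such formulas for link groups under hypotheses on the leading terms of the relators. For closed 3-manifolds, Berceanu and Papadima \cite{BP} studied generic cup products, and Suciu and Wang \cite{SW} computed the ranks for orientable Seifert manifolds with orientable base. Poincar\'e duality restricts the possible nilpotent quotients severely, as Turaev \cite{Turaev} and Teichner \cite{Teichner} showed. To our knowledge, every LCS formula found so far for a closed 3-manifold is a rational function. This leaves two questions. Is the product always rational? Can the sequences $(\phi_k)$ of two given 3-manifolds be compared by an algorithm? We answer both in the negative.

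For graded algebras the analogous questions were settled long ago. Anick found irrational Poincar\'e series of loop spaces \cite{Anick82}, and he used Diophantine equations to prove that Hilbert series cannot be compared algorithmically \cite{Anick85}. B\o gvad \cite{Bogvad} showed that irrationality is compatible with duality, namely for Gorenstein rings. Roos \cite{Roos} found irrational series attached to hyperplane arrangements.

These results do not carry over directly to 3-manifold groups. The realization theorems for 3-manifolds prescribe only finitely many terms of the Magnus expansions of the relators. The leading terms determine the associated graded algebra when they have no unexpected syzygies, but in that case the series is rational. When there are syzygies, each of them may produce a new relation out of higher terms which we do not control.

Our method is to prescribe one more term. We choose the leading terms so that their syzygies encode a given ring. We choose the next term so that it converts all these syzygies into independent new relations. The remaining terms then have no influence on the Hilbert series.

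In \S\ref{subsec_lcs} and \S\ref{subsec_rings} we fix notation. We state the main result in \S\ref{subsec_main} and its applications in \S\ref{subsec_app}.

\subsection{The lower central series}\label{subsec_lcs}

Let $G$ be a finitely generated group. We put $\gamma_1G=G$ and $\gamma_{k+1}G=[G,\gamma_kG]$. We write $\gr_kG=\gamma_kG/\gamma_{k+1}G$, and $\phi_k(G)$ for its rank. For a field $\kk$, let $I$ be the augmentation ideal of $\kk[G]$, and put
\[
H_G^{\kk}(t)=\sum_{n\geq0}\dim_\kk (I^n/I^{n+1})\,t^n .
\]
By Quillen's theorem \cite{Quillen} and the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{eq_quillen}
\frac{1}{H_G^{\Q}(t)}=\prod_{k\geq1}(1-t^k)^{\phi_k(G)} .
\end{equation}
All 3-manifolds below are closed, connected and oriented. We write $\phi_k(M)$ and $H_M^\kk$ for the invariants of $\pi_1(M)$.

\subsection{Graded rings}\label{subsec_rings}

By a \emph{graded ring on $m$ generators} we mean a quotient $R$ of the free associative ring $\Z\langle x_1,\dots,x_m\rangle$ by finitely many homogeneous relators of positive degree, where each $x_i$ has degree one. We always assume $m\geq2$. The Hilbert series of a graded vector space $V$ is denoted by $H_V(t)$.

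\subsection{Main result}\label{subsec_main}

\begin{thm}\label{thm_main}
For every graded ring $R$ on $m$ generators there is a closed hyperbolic 3-manifold $M$, with $H_1(M;\Z)$ free abelian, such that for every field $\kk$ the series
\[
\frac{1}{H_M^\kk(t)}+t(1-t)(1-mt)^2\,H_{R\otimes\kk}(t)
\]
is a polynomial with integer coefficients.
\end{thm}

The polynomial is computed in Corollary \ref{cor_ring}.

\subsection{Applications}\label{subsec_app}

\begin{thm}\label{thm_irrational}
There are a closed hyperbolic 3-manifold $M$ and a rational function $Q\in\Z[t,(1-t)^{-1}]$ such that
\[
\prod_{k\geq1}(1-t^k)^{\phi_k(M)}=Q(t)-t^5(1-7t)^2\sum_{n\geq0}t^{n^2}.
\]
This series has the unit circle as its natural boundary, so it is neither rational nor algebraic. The number $\limsup_k\phi_k(M)^{1/k}$ is transcendental.
\end{thm}

\begin{thm}\label{thm_undecidable}
There is a closed hyperbolic 3-manifold $M_0$ with the following property. No algorithm decides, given a triangulated closed hyperbolic 3-manifold $M$ with $H_1(M;\Z)\cong H_1(M_0;\Z)$, whether $\phi_k(M)=\phi_k(M_0)$ for all $k$.
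\end{thm}

\begin{thm}\label{thm_torsion}
There is a closed hyperbolic 3-manifold $M$, with $H_1(M;\Z)$ free abelian, such that for every prime $p$ the group $\gr_k\pi_1(M)$ contains an element of order $p$ for some $k\leq p+3$.
\end{thm}

\section{Review of string links}\label{sec_review}

We collect here the topological facts that we use.

Let $X$ be a finite ordered set and $F$ the free group on $X$. Put $F_k=\gamma_kF$ and $\widehat F=\varprojlim F/F_k$, and let $\widehat F_k$ be the kernel of $\widehat F\to F/F_k$. We identify $\bigoplus_k F_k/F_{k+1}$ with the free Lie ring $L=\bigoplus_kL_k\subset\Z\langle X\rangle$. The Magnus expansion $\Theta$ sends $e\in X$ to $1+e$ and extends to a map $\widehat F\to\Z\langle\!\langle X\rangle\!\rangle$. If $\lambda\in\widehat F_k$ has class $\mu\in L_k$, then $\Theta(\lambda)=1+\mu+(\text{higher terms})$.

A string link $S$ with strands indexed by $X$ has longitudes $\lambda_e(S)\in\widehat F$, normalized so that $e$ has exponent sum zero in $\lambda_e(S)$. Let $A_S$ be the automorphism $e\mapsto\lambda_e(S)^{-1}e\,\lambda_e(S)$ of $\widehat F$. It acts trivially on each $L_k$. Let $M_S$ be the result of $0$-framed surgery on the closure of $S$.

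\begin{prop}[\cite{Milnor,HL90,HL98}]\label{prop_longitudes}
\begin{enumerate}
\item $A_S$ fixes the ordered product $\prod_{e\in X}e$.
\item With the appropriate stacking convention, $\lambda_e(SS')=\lambda_e(S)\,A_S(\lambda_e(S'))$. If $\overline S$ is the reflection of $S$, all longitudes of $S\overline S$ are trivial.
\item Deleting the strand $e$ changes the other longitudes by the substitution $e\mapsto1$. Adding a split trivial strand at the end does not change the longitudes, and the new longitude is trivial.
\item For each $k$, the group $\pi_1(M_S)/\gamma_k\pi_1(M_S)$ is the quotient of $F/F_k$ by the normal closure of the $\lambda_e(S)$.
\end{enumerate}
\end{prop}

For (4), recall that the exterior of $S$ has the same nilpotent quotients as $F$. Closing up $S$ imposes the relations $[e,\lambda_e]=1$, and the surgery imposes $\lambda_e=1$.

We call a family $(\mu_e)_{e\in X}$ of elements of $L_k$ \emph{balanced} if $\sum_e[e,\mu_e]=0$.

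\begin{thm}[Orr \cite{Orr}; Habegger--Lin {\cite[Theorem 1.1]{HL98}}]\label{thm_realization}
For $k\geq2$ and every balanced family $(\mu_e)$ in $L_k$, there is a string link whose longitudes lie in $\widehat F_k$ and have the classes $\mu_e$.
\end{thm}

\begin{thm}[Myers \cite{Myers}; Stallings \cite{Stallings}]\label{thm_myers}
Every closed oriented 3-manifold is PL homology cobordant to a hyperbolic one. A homology cobordism induces isomorphisms between the quotients $\pi_1/\gamma_k\pi_1$ of its two ends, for all $k$.
\end{thm}

Since $\kk[G]/I^k$ depends only on $G/\gamma_kG$, the series $H_M^\kk$ is a homology cobordism invariant.

\section{A lemma on tensor algebras}\label{sec_lemma}

The following lemma is a form of Anick's criterion on words without overlaps \cite{AnickHilb}. We apply it twice in \S\ref{sec_proof}. We write $T(V)$ for the tensor algebra of $V$.

\begin{lemm}\label{lemm_acyclic}
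Let $U_0,U_1,U_2$ be vector spaces placed in homological degree $0$, and let $K$ be a vector space placed in degree $1$. Let $\partial$ be a derivation of $T(U_0\oplus U_1\oplus U_2\oplus K)$ which vanishes on each $U_i$ and satisfies
\[
\partial K\subset (U_1\otimes U_2)\oplus(U_2\otimes U_1).
\]
If the component $K\to U_1\otimes U_2$ of $\partial$ is injective, then the homology vanishes in positive degrees.
\end{lemm}

\begin{proof}
To a tensor product of copies of $U_0,U_1,U_2,K$ we attach a word in the symbols $0,1,2$, by writing $i$ for $U_i$ and $12$ for $K$. The component $K\to U_1\otimes U_2$ preserves this word. The other component replaces a factor $12$ by $21$, so it preserves the length of the word and increases it lexicographically. There are finitely many words of each length. Hence it suffices to consider the first component alone, on the summand of one fixed word.

The occurrences of $12$ in a word are pairwise disjoint. So this summand is a tensor product of spaces $U_i$ and of copies of the complex $K\to U_1\otimes U_2$, one for each occurrence. Each factor has homology only in degree $0$, and the K\"unneth formula proves the lemma.
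\end{proof}

\section{A construction of 3-manifolds}\label{sec_construction}

We fix integers $m\geq2$ and $\delta\geq2$, an even integer $r\geq2$, and homogeneous elements
\[
f_1,\dots,f_r\in\Z\langle x_1,\dots,x_m,z_1,\dots,z_m\rangle
\]
of degree $\delta$. They are allowed to be linearly dependent or zero. Let $X$ consist of the letters
\[
x_i,\ z_j,\ y_{ij}\quad(1\leq i,j\leq m),\qquad v_1,\dots,v_r,\qquad q,
\]
in this order. We call the letters $x_i,z_j,y_{ij}$ \emph{basic}.

For a word $\beta=b_1\cdots b_n$ in the letters $x_i,z_j$, we put
\[
\beta\cdot\xi=[b_1,[b_2,\cdots[b_n,\xi]\cdots]],\qquad \beta^\dagger=(-1)^nb_n\cdots b_1,
\]
and we extend both operations linearly. We also put
\[
a=x_1^{\delta}\cdot y_{11}\in L_{\delta+1},\qquad v_{2i-1}^*=v_{2i},\qquad v_{2i}^*=-v_{2i-1}.
\]

\begin{lemm}\label{lemm_families}
There are balanced families $\mu'$ in $L_2$, $\mu''$ in $L_{\delta+1}$ and $\mu'''$ in $L_{\delta+2}$ with the following properties.
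\begin{enumerate}
\item $\mu'_{y_{ij}}=[x_i,z_j]$, $\mu'_{x_i}=\sum_j[z_j,y_{ij}]$, $\mu'_{z_j}=\sum_i[y_{ij},x_i]$, and $\mu'_{v_j}=\mu'_q=0$.
\item $\mu''_{v_j}=f_j\cdot q$ and $\mu''_q=\sum_jf_j^\dagger\cdot v_j$. For basic $e$, every monomial of $\mu''_e$ contains $q$.
\item $\mu'''_{v_j}=[a,v_j^*]$ and $\mu'''_q=0$. No member of $\mu'''$ involves $q$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The family is balanced by the Jacobi identity.

(2) For a letter $b$ we have $[\eta,b\cdot\xi]=-[b\cdot\eta,\xi]+[b,[\eta,\xi]]$. Applying this $\delta$ times, we see that
\[
[v_j,f_j\cdot q]+[q,f_j^\dagger\cdot v_j]
\]
is a sum of terms $[b,\zeta]$, where $b$ is some $x_i$ or $z_i$ and every monomial of $\zeta\in L_{\delta+1}$ contains $q$. We define the $\mu''_e$ for basic $e$ so as to cancel these terms.

(3) The Jacobi identity gives
\[
\sum_j[v_j,[a,v_j^*]]=\Bigl[a,\sum_i[v_{2i-1},v_{2i}]\Bigr].
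\]
Since $a$ is a Lie polynomial in $x_1$ and $y_{11}$, the right-hand side has the form $[x_1,\zeta]+[y_{11},\zeta']$ with $\zeta,\zeta'\in L_{\delta+2}$ not involving $q$. We put $\mu'''_{x_1}=-\zeta$ and $\mu'''_{y_{11}}=-\zeta'$, and we let the other basic members be zero.
\end{proof}

\begin{prop}\label{prop_link}
There is a string link $S$ such that the series $\ell_e=\Theta(\lambda_e(S))-1$ satisfy the following three conditions, where the dots denote terms of higher degree.
\begin{enumerate}
\item[(S1)] $\ell_e=\mu'_e+\cdots$ for basic $e$, the first term being of degree $2$.
\item[(S2)] $\ell_e=\mu''_e+\cdots$ for $e=v_1,\dots,v_r,q$, the first term being of degree $\delta+1$.
\item[(S3)] $\ell_{v_j}|_{q=0}=[a,v_j^*]+\cdots$, the first term being of degree $\delta+2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Theorem \ref{thm_realization} three times. We realize $\mu'$ on the basic strands and add the other strands as split trivial ones. This gives $S_1$. We realize $\mu'''$ on the strands other than $q$ and add $q$ as a split trivial strand. This gives $S_3$.

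Next we realize $\mu''$ by a string link $S'$. Let $S''$ be obtained from $S'$ by deleting the strand $q$ and putting it back as a split trivial strand. By Lemma \ref{lemm_families}(2), the longitudes of $S''$ lie in $\widehat F_{\delta+2}$. Hence $S_2=S'\overline{S''}$ also realizes $\mu''$. After the strand $q$ is deleted, all longitudes of $S_2$ become trivial.

Put $S=S_1S_2S_3$. Condition (S1) holds because $\delta+1\geq3$. For $e$ not basic we have $\lambda_e(S)=A_{S_1}(\lambda_e(S_2S_3))$, which gives (S2). After the strand $q$ is deleted, the longitude of $v_j$ becomes $A_{S_1}(\lambda_{v_j}(S_3))$, which gives (S3).
\end{proof}

All longitudes of such a string link lie in $\widehat F_2$, so $H_1(M_S;\Z)\cong\Z^X$.

\section{The main result}\label{sec_main}

We keep the data of \S\ref{sec_construction} and fix a field $\kk$. We put
\[
B=\kk\langle x_1,\dots,x_m\rangle\otimes\kk\langle z_1,\dots,z_m\rangle,\qquad C=B\Big/\sum_jBf_j .
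\]
The algebra $B$ has no zero divisors, and $H_B(t)=(1-mt)^{-2}$. We also put
\[
\Phi(t)=1-(m^2+2m+r)t+(m^2+2m-1)t^2-t^3+t^{\delta+1}+rt^{\delta+2}.
\]

\begin{thm}\label{thm_formula}
Suppose that some $f_j$ is non-zero in $B$. For every string link $S$ satisfying {\rm(S1)--(S3)}, we have
\[
\frac{1}{H^\kk_{M_S}(t)}=\Phi(t)-t(1-t)(1-mt)^2H_C(t).
\]
Moreover, the coefficient of $t^n$ in $H^\kk_{M_S}(t)$ is at least $m^{2n}$.
\end{thm}

The proof occupies \S\ref{sec_proof}. We first derive Theorem \ref{thm_main} in a more precise form.

\begin{cor}\label{cor_ring}
Let $R$ be a graded ring on $m$ generators, and let $\delta\geq2$ be an upper bound for the degrees of its relators. There is a closed hyperbolic 3-manifold $M$ with $H_1(M;\Z)\cong\Z^{m^2+2m+r+1}$ such that, for every field $\kk$,
\[
\frac{1}{H_M^\kk(t)}=\Phi(t)-t(1-t)(1-mt)^2\Bigl(\sum_{n<\delta}(n+1)m^nt^n+\sum_{n\geq\delta}\dim_\kk(R\otimes\kk)_n\,t^n\Bigr).
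\]
Here $r$ depends only on $m$, $\delta$ and the list of degrees of the relators.
\end{cor}

\begin{proof}
Let $x_i$ and $z_i$ act on $\kk\langle x_1,\dots,x_m\rangle$ as left and right multiplication by $x_i$, respectively. This makes it a left $B$-module generated by $1$. Modulo $\sum_iB(x_i-z_i)$, every monomial of $B$ is congruent to a word in the $x_i$. Hence this module is $B/\sum_iB(x_i-z_i)$. Its submodules are the two-sided ideals. Therefore $R\otimes\kk=B/J$, where the left ideal $J$ is generated by the $x_i-z_i$ and the relators of $R$.

Let $f_1,\dots,f_r$ be the list of all products $\beta g$ of degree $\delta$, where $\beta$ is a word in the $x_i,z_j$ and $g$ is one of these generators of $J$. We append a zero if necessary to make $r$ even. The $f_j$ do not depend on $\kk$, and they generate the part of $J$ of degree at least $\delta$. So $C$ agrees with $B$ in degrees less than $\delta$, and with $R\otimes\kk$ in the other degrees. The element $x_1^{\delta-1}(x_1-z_1)$ is in the list and is non-zero in $B$. We apply Proposition \ref{prop_link} and Theorem \ref{thm_formula}, and then replace $M_S$ by a hyperbolic manifold using Theorem \ref{thm_myers}.
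\end{proof}

\section{Proof of the main result}\label{sec_proof}

In this section we prove Theorem \ref{thm_formula}. We resolve the truncated group algebras by a filtered differential graded algebra and compute the resulting spectral sequence. The algebra is a filtered version of Ginzburg's algebra of a potential \cite{Ginzburg}. The way in which the second differential removes the syzygies is close in spirit to Bubenik's treatment of semi-inert cell attachments \cite{Bubenik}. We use no results from these two papers.

\subsection*{The differential graded algebra}

Let $E^0$ be the free $\kk$-algebra on the following generators, each of which has a homological degree and a weight.
\begin{itemize}
\item The letters $e\in X$, of degree $0$ and weight $1$.
\item Letters $\hat e$ for $e\in X$, of degree $1$. The weight of $\hat e$ is $2$ if $e$ is basic, and $\delta+1$ otherwise.
\item A letter $\tau$, of degree $2$ and weight $3$.
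\end{itemize}
Let $\cA$ be the completion of $E^0$ with respect to the weight, and let $\cA^{>n}$ be the ideal of elements of weight greater than $n$. Brackets now denote graded commutators.

\begin{lemm}\label{lemm_dga}
There is a differential $\partial=\partial_0+\partial_1+\cdots$ on $\cA$, where $\partial_i$ is a derivation raising the weight by $i$, such that $\partial e=0$, $\partial\hat e=\ell_e$ and
\[
\partial_0\tau=\sum_{e\ \mathrm{basic}}[e,\hat e].
\]
For each $n$ we have $H_0(\cA/\cA^{>n})=\kk[\pi_1(M_S)]/I^{n+1}$, and the weight filtration induces the $I$-adic filtration.
\end{lemm}

\begin{proof}
We have
\[
\Theta(\lambda_e^{-1}e\lambda_e)-\Theta(e)=\Theta(\lambda_e)^{-1}[e,\ell_e].
\]
We expand the equation $\Theta(\prod_e\lambda_e^{-1}e\lambda_e)-\Theta(\prod_ee)=0$ of Proposition \ref{prop_longitudes}(1) as a telescoping sum. This gives
\[
\sum_{e\in X}g_e\,[e,\ell_e]\,h_e=0
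\]
for some series $g_e,h_e$ in $X$ with constant term $1$. Put $\partial\tau=\sum_eg_e[e,\hat e]h_e$. Then $\partial^2=0$. By (S1) and (S2), $\partial$ does not lower the weight. The terms of $\partial\tau$ with $e$ not basic have weight at least $\delta+2>3$, which gives the formula for $\partial_0\tau$. The last assertion follows from Proposition \ref{prop_longitudes}(4).
\end{proof}

Let $E^1=H(E^0,\partial_0)$. The derivation $\partial_1$ induces a differential $d$ on the algebra $E^1$, which lowers the degree by one and raises the weight by one. Put $E^2=H(E^1,d)$. These are the first pages of the spectral sequence of the weight filtration.

\subsection*{The first page}

We define four graded left $B$-modules. The module $Cq$ is a copy of $C$ with its generator in weight one. The others are
\begin{align*}
K&=\ker\Bigl(\bigoplus_jB\hat v_j\to Bq,\ \ \hat v_j\mapsto f_jq\Bigr),\\
C'&=\Bigl(\bigoplus_jBv_j\Bigr)\Big/B\sum_jf_j^\dagger v_j,\\
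D&=\Bigl(\bigoplus_{i,j}By_{ij}\Bigr)\Big/\Bigl(\sum_iB\sum_jz_jy_{ij}+\sum_jB\sum_ix_iy_{ij}\Bigr).
\end{align*}
We place $K$ in homological degree $1$ and the other three in degree $0$.

\begin{lemm}\label{lemm_first_page}
\begin{enumerate}
\item Multiplication gives a linear isomorphism
\[
T(Cq\oplus D\oplus C'\oplus K)\otimes B\longrightarrow E^1 .
\]
The commutator with $x_i$ or $z_j$ in $E^1$ induces the given module structures on $Cq$, $D$, $C'$ and $K$.
\item With respect to the weight,
\begin{gather*}
H_D=(m^2t-2mt^2+t^3)H_B,\qquad H_{C'}=(rt-t^{\delta+1})H_B,\\
H_K=(rt^{\delta+1}-t)H_B+tH_C .
\end{gather*}
\item The map $B\to D$, $\beta\mapsto\beta a$, is injective.
\end{enumerate}
\end{lemm}

\begin{proof}
We proceed in three steps.

(Step 1) Let $\tB\subset E^0$ be the subalgebra generated by the $x_i$, $z_j$ and $\hat y_{ij}$. We have $\partial_0\hat y_{ij}=x_iz_j-z_jx_i$. By Lemma \ref{lemm_acyclic}, the projection $\tB\to B$ is a quasi-isomorphism.

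Let $Y$ be the span of all the other generators of $E^0$. The free algebra $\tB$ acts on $E^0$ by iterated commutators, and this action is compatible with $\partial_0$. We claim that the map
\[
T(\tB\otimes Y)\otimes\tB\to E^0,\qquad
(\beta_1\otimes\eta_1)\cdots(\beta_n\otimes\eta_n)\otimes\beta\mapsto(\beta_1\cdot\eta_1)\cdots(\beta_n\cdot\eta_n)\beta
\]
is bijective. Indeed, let the $\beta_i$ and $\beta$ be words and the $\eta_i$ letters. The image is $\beta_1\eta_1\cdots\beta_n\eta_n\beta$ plus words of the same length in which the sequence of positions of the $n$ letters from $Y$ is lexicographically smaller. The claim follows.

(Step 2) The submodule $N=\tB\cdot Y\cong\tB\otimes Y$ is a subcomplex. In fact $\partial_0$ vanishes on $y_{ij},v_j,q$, and
\begin{gather*}
\partial_0\hat v_j=f_j\cdot q,\qquad \partial_0\hat q=\sum_jf_j^\dagger\cdot v_j,\\
\partial_0\hat x_i=\sum_jz_j\cdot y_{ij},\qquad \partial_0\hat z_j=-\sum_ix_i\cdot y_{ij},\\
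\partial_0\tau=\sum_ix_i\cdot\hat x_i+\sum_jz_j\cdot\hat z_j-\sum_{i,j}\hat y_{ij}\cdot y_{ij}.
\end{gather*}
So $E^0=T(N)\otimes\tB$ as a complex, and $E^1=T(H(N))\otimes B$ by the K\"unneth formula. Filtering $Y$ by homological degree gives a finite filtration of $N$ whose quotients are free differential $\tB$-modules. Hence $N\to B\otimes_{\tB}N=B\otimes Y$ is a quasi-isomorphism.

(Step 3) The complex $B\otimes Y$ is the direct sum of three complexes.

The first is $\bigoplus_jB\hat v_j\to Bq$. Its kernel is $K$ and its cokernel is $Cq$.

The second is $B\hat q\to\bigoplus_jBv_j$, with cokernel $C'$. This map is injective, because $\dagger$ induces an anti-automorphism of the domain $B$ and some $f_j$ is non-zero.

The third is
\[
B\tau\to\bigoplus_iB\hat x_i\oplus\bigoplus_jB\hat z_j\to\bigoplus_{i,j}By_{ij}.
\]
Write $B=B_x\otimes B_z$ for the two free factors. Up to the signs of the generators, this complex is the tensor product of
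\[
B_x\to B_x^m,\quad \beta\mapsto(\beta x_1,\dots,\beta x_m),
\]
with the analogous complex for $B_z$. Both maps are injective. Let $D_x$ and $D_z$ be their cokernels. The third complex then has homology $D=D_x\otimes D_z$, in degree $0$ only.

This proves (1), and (2) follows by taking Euler characteristics of the three complexes. Since $m\geq2$, the first summand of $B_x^m$ meets the image of $B_x$ trivially, and the same holds for $B_z$. So $y_{11}$ generates a free submodule of $D$. As $a=x_1^\delta y_{11}$ in $D$, we obtain (3).
\end{proof}

\subsection*{The second page}

\begin{lemm}\label{lemm_second_page}
The page $E^2$ vanishes in positive homological degrees. Its part $E^2_0$ of degree zero has Hilbert series
\[
\frac{H_B}{1-tH_C-H_D-H_{C'}+tH_K},
\]
and has dimension at least $m^{2n}$ in weight $n$.
\end{lemm}

\begin{proof}
The \emph{$q$-degree} of a word in $E^0$ is the number of occurrences of $q,\hat v_1,\dots,\hat v_r$ in it. It is preserved by $\partial_0$, so it grades $E^1$. The modules $Cq$ and $K$ have $q$-degree one, while $B$, $D$ and $C'$ have $q$-degree zero.

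(Step 1) We compute the part of $d$ which lowers the $q$-degree. The derivation $d$ vanishes in homological degree zero, so it is determined by its values on $K$.

Let $\kappa=\sum_j\kappa_j\hat v_j\in K$. It is represented by a $\partial_0$-cycle in $N$ of $q$-degree one. Such a cycle has the form
\[
\sum_j\beta_j\cdot\hat v_j+\beta\cdot q,
\]
where $\beta_j$ is a polynomial in the $x_i,z_i$ lifting $\kappa_j$, and $\beta\in\tB$ has degree one. Every word of $\partial_1(\beta\cdot q)$ contains $q$. By (S3), $\partial_1\hat v_j$ equals $[a,v_j^*]$ plus words containing $q$. Therefore
\[
d\kappa=\sum_j\kappa_j\cdot(av_j^*-v_j^*a)+(\text{terms of positive $q$-degree}).
\]
We can thus write $d=d'+d''$, where $d''$ does not lower the $q$-degree, and $d'$ is the derivation that vanishes in degree zero and satisfies
\[
d'\kappa=\sum_j\kappa_j\cdot(av_j^*-v_j^*a)\ \in\ (D\otimes C')\oplus(C'\otimes D).
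\]
Here the $x_i$ and $z_i$ act on the tensor products by the Leibniz rule.

(Step 2) We show that $(E^1,d')$ has no homology in positive degrees. This complex is $T(Cq\oplus D\oplus C'\oplus K)\otimes B$, with $d'$ acting on the first factor. The weight-one part $C'_1$ of $C'$ has basis $v_1^*,\dots,v_r^*$, and the component of $d'\kappa$ in $D\otimes C'_1$ is
\[
\sum_j(\kappa_ja)\otimes v_j^* .
\]
By Lemma \ref{lemm_first_page}(3), it vanishes only if $\kappa=0$. Hence Lemma \ref{lemm_acyclic} applies with $U_0=Cq$, $U_1=D$ and $U_2=C'$.

(Step 3) Both $d$ and $d'$ preserve the sum of the weight and the homological degree. For each value $n$ of this sum we obtain a finite-dimensional complex. We filter it by the $q$-degree minus the homological degree. This quantity is preserved by $d'$ and strictly increased by $d''$. So Step 2 implies that $d$ also has no homology in positive degrees.

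It follows that the weight $n$ parts of $E^2_0$ and of $H_0(E^1,d')$ have the same dimension, namely the Euler characteristic of that finite complex. Computing it from Lemma \ref{lemm_first_page}(1) gives the stated series; the factor $t$ in front of $H_K$ records that $K$ has degree one.

Finally, the ideal generated by $d'K$ is contained in the ideal generated by $C'$. So $T(D)$ embeds in $H_0(E^1,d')$. The weight-one part of $D$ has dimension $m^2$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formula}]
Fix $n$, and consider the spectral sequence of the finite filtered complex $\cA/\cA^{>n}$. By Lemma \ref{lemm_dga}, its limit in degree $0$ and weight $n$ is $I^n/I^{n+1}$. Its second page agrees with $E^2$ in weights less than $n$, and also in degree $0$ and weight $n$. A later differential into degree $0$ and weight $n$ starts in degree $1$ and weight at most $n-2$, where $E^2$ vanishes by Lemma \ref{lemm_second_page}. Hence $H^\kk_{M_S}$ is the Hilbert series of $E^2_0$, and the lower bound follows.

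By Lemmas \ref{lemm_first_page}(2) and \ref{lemm_second_page},
\begin{align*}
\frac1{H^\kk_{M_S}}
&=(1-mt)^2-t(1-mt)^2H_C-(m^2t-2mt^2+t^3)-(rt-t^{\delta+1})\\
&\qquad+(rt^{\delta+2}-t^2)+t^2(1-mt)^2H_C\\
&=\Phi(t)-t(1-t)(1-mt)^2H_C(t),
\end{align*}
as required.
\end{proof}

\section{A formula for Diophantine equations}\label{sec_diophantine}

We now choose the ring $R$. The idea of reading off the zeros of a polynomial from a Hilbert series is due to Anick \cite{Anick85}. We give a self-contained version which works over all fields simultaneously.

For $P\in\Z[\nu_1,\dots,\nu_s]$ and a field $\kk$, we put
\[
Z_P^\kk(t)=\sum t^{\nu_1+\cdots+\nu_s},
\]
where the sum runs over all $\nu\in\N^s$ such that $P(\nu)=0$ in $\kk$.

\begin{prop}\label{prop_diophantine}
Let $s,d\geq1$ and $m=2s+3$. There is $Q_{s,d}\in\Z[t,(1-t)^{-1}]$ with the following property. For every $P\in\Z[\nu_1,\dots,\nu_s]$ of degree at most $d$, there is a closed hyperbolic 3-manifold $M_P$ such that
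\[
\frac1{H^\kk_{M_P}(t)}=Q_{s,d}(t)-t^{d+3}(1-mt)^2Z_P^\kk(t)
\]
for every field $\kk$ over which $P$ is a non-zero polynomial. The group $H_1(M_P;\Z)$ is free abelian, of rank depending only on $s$ and $d$. A triangulation of $M_P$ can be computed from $P$.
\end{prop}

\begin{proof}
(Step 1) Let $A$ be the graded ring on generators $u_1,\dots,u_s,\theta_1,\dots,\theta_s,c$, with the relations
\[
\theta_iu_i-u_i\theta_i=u_ic\qquad(1\leq i\leq s)
\]
and the relations saying that all other pairs of generators commute. We also write $A$ for $A\otimes\kk$. It is the Ore extension of $\kk[u_1,\dots,u_s,c]$ by the commuting derivations $cu_i\,\partial/\partial u_i$. So it is a domain with Hilbert series $(1-t)^{-(2s+1)}$.

The element $\widetilde P=c^dP(\theta_1/c,\dots,\theta_s/c)$ is homogeneous of degree $d$ and non-zero. The left module $V=A/\sum_iA\theta_i$ has the basis $u^\nu c^j$, and
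\[
\theta_i\,u^\nu c^j=\nu_i\,u^\nu c^{j+1},\qquad \widetilde P\,u^\nu c^j=P(\nu)\,u^\nu c^{j+d}.
\]
Hence $V/\widetilde PV$ has a basis consisting of the $u^\nu c^j$ with $j<d$ or $P(\nu)=0$ in $\kk$.

(Step 2) Let $R$ be obtained from the integral ring $A$ by adjoining two generators $\alpha,\omega$, subject to
\[
e\alpha=0,\qquad \omega e=0,\qquad \theta_i\omega=0,\qquad \alpha\widetilde P=0,
\]
where $e$ runs over all $m$ generators. The first two families say that $\alpha$ can occur only as the first letter of a word, and $\omega$ only as the last. Therefore
\[
R\otimes\kk=A\ \oplus\ \alpha(A/\widetilde PA)\ \oplus\ V\omega\ \oplus\ \alpha(V/\widetilde PV)\omega ,
\]
and
\[
H_{R\otimes\kk}(t)=\frac{1+t(1-t^d)}{(1-t)^{2s+1}}+\frac{t+t^2(1-t^d)}{(1-t)^{s+1}}+\frac{t^{d+2}}{1-t}Z_P^\kk(t).
\]
We apply Corollary \ref{cor_ring} with $\delta=d+1$. The degrees of the relators depend only on $s$ and $d$, and the last term above has no coefficient in degrees less than $\delta$. This gives the formula and the assertion on $H_1$.

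(Step 3) It remains to see that the construction is effective. Conditions (S1)--(S3) involve only the terms of degree at most $\delta+2$ in the $\ell_e$, and these can be computed from a diagram. So we can find $S$ by listing all diagrams, and then triangulate $M_S$.

Next we search through triangulated 4-manifolds for a homology cobordism from $M_S$ to a hyperbolic manifold. Each condition can be confirmed in finite time when it holds. We recognize the links of vertices by \cite{Thompson}, we certify a homeomorphism with $M_S$ by a common subdivision, and we compute homology. Hyperbolicity is decided by Manning's algorithm \cite{Manning} together with geometrization. The search terminates by Theorem \ref{thm_myers}.
\end{proof}

\section{Applications}\label{sec_applications}

\begin{proof}[Proof of Theorem \ref{thm_irrational}]
Take $s=d=2$ and $P=\nu_1^2-\nu_1-\nu_2$, so that $m=7$. The zeros of $P$ in $\N^2$ are the pairs $(n,n^2-n)$. Hence $Z_P^\Q(t)=\sum_{n\geq0}t^{n^2}$. The formula for $M=M_P$ follows from \eqref{eq_quillen} and Proposition \ref{prop_diophantine}. The unit circle is a natural boundary by Fabry's gap theorem.

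Let $\rho>0$ be the radius of convergence of $H_M^\Q$. By the lower bound in Theorem \ref{thm_formula}, we have $\rho\leq1/49$. For $0<t<1$, the product $\prod_k(1-t^k)^{-\phi_k}$ converges exactly when $\sum_k\phi_kt^k$ does. So $\limsup_k\phi_k^{1/k}=1/\rho$.

By Pringsheim's theorem, $\rho$ is a singular point of $H_M^\Q$. Since $1/H_M^\Q$ is holomorphic in the unit disc, it vanishes at $\rho$. Thus
\[
\sum_{n\geq0}\rho^{n^2}=\frac{Q(\rho)}{\rho^5(1-7\rho)^2}.
\]
The series $\sum_{n\geq0}\xi^{n^2}$ is transcendental at every algebraic $\xi$ with $0<|\xi|<1$, by \cite{Bertrand,DNNS}. Therefore $\rho$ is transcendental.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_undecidable}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a non-constant polynomial $U\in\Z[b,\nu_1,\dots,\nu_s]$ for which the set
\[
W=\{b\in\N\mid U(b,\nu)=0\text{ for some }\nu\in\N^s\}
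\]
is not recursive. Let $d$ be the degree of $U$. Let $M_0$ be the manifold which Proposition \ref{prop_diophantine} assigns, for these $s$ and $d$, to the constant polynomial $1$.

Given $b$, put $P=U(b,\cdot)$. If $P$ is the zero polynomial, then $b\in W$. Otherwise we compute $M_P$, which has the same first homology as $M_0$. By \eqref{eq_quillen} and Proposition \ref{prop_diophantine}, we have $\phi_k(M_P)=\phi_k(M_0)$ for all $k$ if and only if $Z_P^\Q=0$, that is, if and only if $b\notin W$. An algorithm as in the statement would therefore decide $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torsion}]
Take $s=d=1$ and $P=\nu_1+1$, and put $G=\pi_1(M_P)$. We have $Z_P^\Q=0$ and $Z_P^{\F_p}=t^{p-1}+t^{2p-1}+\cdots$. By Proposition \ref{prop_diophantine},
\begin{equation}\label{eq_jump}
H_G^{\F_p}(t)\equiv H_G^\Q(t)+t^{p+3}\pmod{t^{p+4}}.
\end{equation}
Suppose that $\gr_kG$ has no element of order $p$ for any $k\leq p+3$. Then $\gr_kG\otimes\F_p$ has dimension $\phi_k(G)$ for these $k$. By \eqref{eq_quillen} and the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of the enveloping algebra of $\bigoplus_k\gr_kG\otimes\F_p$ agrees with $H_G^\Q$ up to degree $p+3$.

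The map $g\mapsto g-1$ induces a homomorphism from this enveloping algebra to the associated graded algebra of $\F_p[G]$. It is surjective, because the target is generated in degree one. So the coefficient of $t^{p+3}$ in $H_G^{\F_p}$ is at most that in $H_G^\Q$. This contradicts \eqref{eq_jump}.
\end{proof}

\begin{rem}
Our manifolds have large first Betti number, and we have not tried to minimize it. The construction uses the surgery relations $\lambda_e=1$, so it does not apply to link exteriors. Theorem \ref{thm_undecidable} concerns the ranks. It does not settle whether one can decide that two 3-manifold groups have isomorphic nilpotent quotients of every class.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Anick82}
D. J. Anick, \textit{A counterexample to a conjecture of Serre}, Ann. of Math. (2) 115 (1982), 1--33.

\bibitem{AnickHilb}
D. J. Anick, \textit{Non-commutative graded algebras and their Hilbert series}, J. Algebra 78 (1982), 120--140.

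\bibitem{Anick85}
D. J. Anick, \textit{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. (2) 122 (1985), 87--112.

\bibitem{Anick87}
D. J. Anick, \textit{Inert sets and the Lie algebra associated to a group}, J. Algebra 111 (1987), 154--165.

\bibitem{BP}
B. Berceanu and \c{S}. Papadima, \textit{Cohomologically generic 2-complexes and 3-dimensional Poincar\'e complexes}, Math. Ann. 298 (1994), 457--480.

\bibitem{Bertrand}
D. Bertrand, \textit{Theta functions and transcendence}, Ramanujan J. 1 (1997), 339--350.

\bibitem{Bogvad}
R. B\o gvad, \textit{Gorenstein rings with transcendental Poincar\'e-series}, Math. Scand. 53 (1983), 5--15.

\bibitem{Bubenik}
P. Bubenik, \textit{Free and semi-inert cell attachments}, Trans. Amer. Math. Soc. 357 (2005), 4533--4553.

\bibitem{DNNS}
D. Duverney, Ke. Nishioka, Ku. Nishioka and I. Shiokawa, \textit{Transcendence of Jacobi's theta series}, Proc. Japan Acad. Ser. A 72 (1996), 202--203.

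\bibitem{Ginzburg}
V. Ginzburg, \textit{Calabi--Yau algebras}, preprint, arXiv:math/0612139.

\bibitem{HL90}
N. Habegger and X.-S. Lin, \textit{The classification of links up to link-homotopy}, J. Amer. Math. Soc. 3 (1990), 389--419.

\bibitem{HL98}
N. Habegger and X.-S. Lin, \textit{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. 30 (1998), 419--428.

\bibitem{Hain}
R. M. Hain, \textit{Iterated integrals, intersection theory and link groups}, Topology 24 (1985), 45--66.

\bibitem{Labute}
J. P. Labute, \textit{The determination of the Lie algebra associated to the lower central series of a group}, Trans. Amer. Math. Soc. 288 (1985), 51--57.

\bibitem{Manning}
J. Manning, \textit{Algorithmic detection and description of hyperbolic structures on closed 3-manifolds with solvable word problem}, Geom. Topol. 6 (2002), 1--26.

\bibitem{Mat}
Yu. V. Matiyasevich, \textit{Hilbert's tenth problem}, MIT Press, 1993.

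\bibitem{Milnor}
J. Milnor, \textit{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Myers}
R. Myers, \textit{Homology cobordisms, link concordances, and hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 278 (1983), 271--288.

\bibitem{Orr}
K. E. Orr, \textit{Homotopy invariants of links}, Invent. Math. 95 (1989), 379--394.

\bibitem{Quillen}
D. G. Quillen, \textit{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

\bibitem{Roos}
J.-E. Roos, \textit{The homotopy Lie algebra of a complex hyperplane arrangement is not necessarily finitely presented}, Experiment. Math. 17 (2008), 129--143.

\bibitem{Stallings}
J. Stallings, \textit{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem{SW}
A. I. Suciu and H. Wang, \textit{Cup products, lower central series, and holonomy Lie algebras}, J. Pure Appl. Algebra 223 (2019), 3359--3385.

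\bibitem{Teichner}
P. Teichner, \textit{Maximal nilpotent quotients of 3-manifold groups}, Math. Res. Lett. 4 (1997), 283--293.

\bibitem{Thompson}
A. Thompson, \textit{Thin position and the recognition problem for $S^3$}, Math. Res. Lett. 1 (1994), 613--630.

\bibitem{Turaev}
V. G. Turaev, \textit{Nilpotent homotopy types of closed 3-manifolds}, in: Topology (Leningrad, 1982), Lecture Notes in Math. 1060, Springer, 1984, 355--366.

\end{thebibliography}

\end{document}
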